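# Complete Local Reasoning With Quantifier Alternation for Parameterized Programs Over Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies safety proofs for infinite-state parameterized programs over communication topologies. Cheng and Farzan reduced the search for a universally quantified invariant to finitely many local proofs, and asked whether cut-offs exist for invariants with quantifier alternation. We extend both their cut-off theorem and their completeness theorem to $\Delta_2$, the class of assertions that have an $\exists^*\forall^*$ form and a $\forall^*\exists^*$ form. The main step is a local-to-global theorem: an invariant of finitely many small subprograms, whose truth value on them is determined by a few nodes, extends to an invariant of the whole family. The extension is defined by the value of a zero-sum game. The resulting method proves a program for which no Boolean combination of universal assertions is an invariant. It also reaches the last possible level of the alternation hierarchy: no sound, effective method is complete for $\forall\exists$ invariants or for $\exists\forall\forall$ invariants.

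## 1 Introduction

A parameterized program has infinitely many instances, and a compositional proof of its safety should inspect only finitely many small pieces of them. Cheng and Farzan [1] obtain such proofs for infinite-state programs over a wide range of topologies. Their cut-off theorem concerns *Ashcroft assertions*, which have $k$ universal quantifiers over nodes. Such an assertion is an invariant of a family exactly when it is an invariant of a *basis of rank $k+1$* inside the family. From this they derive constraints over program data that are complete for Ashcroft invariants. They leave open whether anything similar holds when quantifiers alternate.

An example shows why alternation matters. Processes register one after another with increasing time stamps. The first picks a secret between $0$ and a shared counter $c$ and stores it as its *key*. Later processes store arbitrary keys. Every process also stores a *value* different from the secret. The shared copy of the secret is then erased, and any process whose value equals $c$ may decrement $c$. The counter cannot pass the secret, so it stays nonnegative. An invariant has to say where the secret is:

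> Some process is earlier than all the others, its key lies between $0$ and $c$, and no process has this key as its value.

This is an $\exists\forall$ assertion, and no alternation-free assertion can replace it (Section 7). Still, its truth value depends on few nodes. If it holds, the earliest process shows that it does. If it fails, an earliest process and one offender show that it fails. Following [3], we call such a set of nodes a *core*. Having cores of size $m$ when true and $k$ when false corresponds to having both an $\exists^m\forall^*$ form and a $\forall^k\exists^*$ form.

In Section 4, we show that these assertions have a cut-off of rank $m+k+1$, and that this rank is optimal. The theorem of [1] is the case $m=0$. This step is short, but it does not yield a proof method. Having small cores is a property of infinitely many instances, and it is undecidable.

Our main result, in Section 5, removes this obstacle. *It is enough to have small cores on the small programs.* Any invariant of the subprograms generated by $O(mk\log(2mk))$ nodes that has such cores on those subprograms extends to an invariant of the entire family. Nothing is assumed about large instances. Beyond the finiteness conditions of [1], the theorem needs one condition on topologies, which holds whenever all function symbols are unary or constant.

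In Section 6, we turn this into a finite system of constraints over data. The system is sound, it is complete for $\Delta_2$ invariants, and we characterize exactly which programs it proves. In Section 8, we show that neither $\forall^*\exists^*$ nor $\exists^*\forall^*$ admits such a result. Formal proofs are in Appendix A.

## 2 Background

**Topologies and Programs.** We work in the model of [1]. A *topology* is a finite nonempty structure over a fixed vocabulary, and its elements are *nodes*. The substructure generated by a set or tuple $X$ is written $N(X)$. We identify isomorphic topologies. A *state* on $T$ is a map $\mu:T\to\mathbb D$, where the *data domain* $\mathbb D$ is a fixed first-order structure. Formulas over $\mathbb D$ are *data formulas*.

A program over $T$ gives each node $v$ a set of initial valuations of $N(v)$, a set of error valuations of $N(v)$, and a transition relation on valuations of $N(v)$. All three are defined by data formulas. A state is *initial* if it is initial on every $N(v)$. It has an *error at $v$* if its restriction to $N(v)$ is an error valuation. We write $\mu\xrightarrow{v}\mu'$ if the restrictions to $N(v)$ are related by the transition relation of $v$ and the states agree elsewhere. The program is *safe* if no error is reachable from an initial state.

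A *parameterized program* $\mathcal P$ has a program for each topology in a family $\mathcal T$. It must be symmetric: every isomorphism $N(u)\to N(v)$ that sends $u$ to $v$ carries the three ingredients of $u$ to those of $v$.

The *star* $T_n$, for $n\ge0$, consists of $n$ processes and a hub named by a constant $g$.

**Subprograms.** A program restricts to every substructure $S$ of its topology. Since $v\in S$ implies $N(v)\subseteq S$, we have:

**(R)** Restricting states to $S$ preserves being initial. For $v\in S$, it also preserves errors at $v$ and transitions at $v$.

Let $\mathcal T_r$ consist of the topologies $N(\vec z)$ with $\vec z\in T^r$ and $T\in\mathcal T$. Tuples may contain repetitions. Let $\mathcal T^\downarrow=\bigcup_{r\ge1}\mathcal T_r$, and write $\mathcal P_r$ and $\mathcal P^\downarrow$ for the corresponding families of subprograms. Thus $\mathcal P\subseteq\mathcal P^\downarrow$. As in [1, Section 6], completeness of proof search is measured on the closure, while soundness gives the safety of $\mathcal P$ itself.

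A class $\mathcal B$ is a *basis of rank $r$* for $\mathcal T$ if every $r$-tuple in a member $T$ of $\mathcal T$ lies in a substructure of $T$ that belongs to $\mathcal B$.

**Finiteness Conditions.** Sections 5 and 6 use two conditions.

**(F)** The vocabulary is finite, and for each $r$ the members of $\mathcal T_r$ have bounded size. Hence $\mathcal T_r$ is finite.

**(G)** There is $d\ge1$ such that, in every topology of the family, each node of $N(X)$ lies in $N(Y)$ for some $Y\subseteq X$ with $|Y|\le d$.

Condition (F) is the assumption of [1]. Condition (G) holds with $d=1$ if no function symbol has arity above one, whatever the predicate symbols are. This covers networks in which a process names its resources by edge labels such as *left* and *right*.

## 3 Invariants and Their Cores

An *assertion* over a class $\mathcal S$ of topologies assigns to each $T\in\mathcal S$ a set of states, definable by a data formula in variables $(x_u)_{u\in T}$, in a way that respects isomorphisms. Every first-order sentence about nodes and their data is an assertion, since quantifiers over nodes expand on a finite topology. An assertion is an *invariant* if, on each topology, it contains the initial states, is closed under transitions, and contains no state with an error.

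A *matrix* is a formula with no quantifier over nodes and no free data variable. Its truth value at a tuple is the same in every substructure containing that tuple. Quantifier prefixes below always refer to nodes and are followed by a matrix. An Ashcroft assertion of width $k$ has prefix $\forall^k$. An assertion is in $\Delta_2(m,k)$ over $\mathcal S$ if it is equivalent over $\mathcal S$ both to an $\exists^m\forall^*$ sentence and to a $\forall^k\exists^*$ sentence. The union of these classes is $\Delta_2$.

**Definition 3.1** (after [3]). Let $\Phi$ be an assertion over $\mathcal S$, and let $\mu$ be a state on $T\in\mathcal S$. A set $C\subseteq T$ is a *core* of $\mu$ over $\mathcal S$ if $\Phi$ has the same truth value at $\mu|_S$ as at $\mu$, for every substructure $S\in\mathcal S$ of $T$ that contains $C$. We say $\Phi$ has *$(m,k)$-cores over $\mathcal S$* if every state satisfying $\Phi$ has a core of size at most $m$, and every state violating $\Phi$ has a core of size at most $k$.

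The next proposition transfers a characterization of Sankaran, Adsul, Madan, Kamath and Chakraborty [3] to this setting.

**Proposition 3.2.** *An assertion in $\Delta_2(m,k)$ over $\mathcal S$ has $(m,k)$-cores over $\mathcal S$. The converse holds for $\mathcal S=\mathcal T^\downarrow$ under (F), when $k\ge1$.*

An Ashcroft assertion of width $k$ has $(0,k)$-cores. A union of cores for several assertions is a core for any Boolean combination of them. Hence Boolean combinations of Ashcroft assertions have bounded cores too.

## 4 A Cut-Off Theorem for Invariants With Alternation

We first extend [1, Theorem 4.1], with no additional condition on the topologies.

**Theorem 4.1.** *Suppose $\mathcal T$ contains a basis $\mathcal B$ of rank $m+k+1$, and $\Phi$ has $(m,k)$-cores over $\mathcal T$. Then $\Phi$ is an invariant for $\mathcal P$ if and only if it is an invariant for the programs over $\mathcal B$. In particular, this holds for every $\Phi$ in $\Delta_2(m,k)$.*

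A transition that destroys $\Phi$ is witnessed by the moving node, a core of the old state, and a core of the new state. These nodes fit into one member of the basis. The quantifiers in the inner blocks do not affect the rank.

**Proposition 4.2.** *For all $m,k$ with $m+k\ge1$, Theorem 4.1 fails if rank $m+k+1$ is replaced by rank $m+k$.*

The core hypothesis of Theorem 4.1 is undecidable, even on stars with linear integer arithmetic (Proposition 8.2). A proof search therefore cannot use the theorem as it stands.

## 5 From Local Proofs to Global Invariants

For $m,k\ge1$, let $\ell$ be the least positive integer with $(3/2)^{\ell-1}>4mk\ell+2$, and put

$$R(m,k)=2mk\ell+1=O(mk\log(2mk)).$$

For $m=0$, put $R(0,k)=k+1$.

**Theorem 5.1 (Main theorem).** *Assume (F) and (G). Let $m\ge0$, $k\ge1$ and $R=R(dm,dk)$. Let $\Phi$ be an assertion over the finite class $\mathcal T_R$ that is an invariant for $\mathcal P_R$ and has $(m,k)$-cores over $\mathcal T_R$.*

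*Then $\Phi$ extends to an invariant $\Phi^*$ for all of $\mathcal P^\downarrow$. In particular, $\mathcal P$ is safe. Moreover, every state on $n$ nodes has a core for $\Phi^*$ over $\mathcal T^\downarrow$ of size at most*

$$18d^2mk\ln n+d\max(m,k).$$

*If $m=0$, condition (G) is unnecessary and one may take $d=1$.*

### 5.1 The Extension

By (G), a core of a state on $N(X)$ can be replaced by a core contained in $X$ that is at most $d$ times as large. For the rest of this section and in its proofs, we rename $dm,dk$ as $m,k$. Thus $R=R(m,k)$, and cores can be chosen among any given generators.

Let $\mu$ be a state on $T\in\mathcal T^\downarrow$. For a nonempty tuple $\vec z$ of at most $R$ nodes, let $f_\mu(\vec z)=1$ if $\mu|_{N(\vec z)}$ satisfies $\Phi$, and let $f_\mu(\vec z)=0$ otherwise.

Consider the zero-sum game with rows $\vec a\in T^m$, columns $\vec b\in T^k$, and payoff $f_\mu(\vec a,\vec b)$ to the row player. Its value is

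$$\operatorname{val}(\mu)=\max_p\min_{\vec b}\Pr_{\vec a\sim p}[f_\mu(\vec a,\vec b)=1]=\min_q\max_{\vec a}\Pr_{\vec b\sim q}[f_\mu(\vec a,\vec b)=1],$$

where $p$ and $q$ range over probability distributions. The second equality is von Neumann's minimax theorem. Define

$$\mu\models\Phi^*\iff\operatorname{val}(\mu)>\tfrac12 .$$

On a small topology, a core supplies a row of ones or a column of zeros. On a large topology neither is guaranteed, and the optimal mixed strategies take their place.

### 5.2 Sampling a Small Witness

The following lemma replaces the step in Theorem 4.1 that collects two cores.

**Lemma 5.2.** *Let $\mu,\mu'$ be states on $T\in\mathcal T^\downarrow$ with $\operatorname{val}(\mu)\ge1/3$ and $\operatorname{val}(\mu')\le2/3$, and let $v\in T$. Then some tuple $\vec z\in T^R$ containing $v$ satisfies $f_\mu(\vec z)=1$ and $f_{\mu'}(\vec z)=0$.*

To find $\vec z$, we sample rows from an optimal strategy for $\mu$ and columns from an optimal strategy for $\mu'$. If $\Phi$ failed for $\mu$ on the sample, then $k$ of the sampled nodes would form a column that defeats every sampled row. There are few choices of $k$ nodes, and each is very unlikely to do this. The same reasoning applies to $\mu'$ with the players exchanged.

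The lemma has two uses. Applied to a transition, it shows that $\Phi^*$ is inductive. Applied with $\mu'=\mu$, it shows that the value never lies in $[1/3,2/3]$, and this gap gives the logarithmic cores.

## 6 Compositional Proof Search

All hypotheses that Theorem 5.1 places on $\Phi$ concern finitely many topologies, so they can be written as constraints over data.

Fix $m\ge0$, $k\ge1$ and $R=R(dm,dk)$. Choose one representative $S$ of each isomorphism type in $\mathcal T_R$, and introduce an unknown predicate $\mathit{Inv}_S(\vec x)$, where $\vec x=(x_u)_{u\in S}$. For a substructure $U\in\mathcal T_R$ of $S$, let $\mathit{Inv}[U]$ be the predicate of its representative, applied to the variables of $U$ along a fixed isomorphism. Let $\mathit{init}_S$, $\mathit{error}_{S,v}$ and $\mathit{step}_{S,v}$ be the data formulas for initial states, errors at $v$ and transitions at $v$.

The system $\mathcal C(m,k)$ contains the following constraints, for every $S$, every $v\in S$ and every automorphism $\pi$ of $S$:

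$$
\begin{array}{lrcl}
(\text{Sym}) & \mathit{Inv}_S(\vec x)&\Rightarrow&\mathit{Inv}_S(\vec x\circ\pi)\\
(\text{Init}) & \mathit{init}_S(\vec x)&\Rightarrow&\mathit{Inv}_S(\vec x)\\
(\text{Cont}) & \mathit{Inv}_S(\vec x)\wedge\mathit{step}_{S,v}(\vec x,\vec x')&\Rightarrow&\mathit{Inv}_S(\vec x')\\
(\text{Safe}) & \mathit{Inv}_S(\vec x)\wedge\mathit{error}_{S,v}(\vec x)&\Rightarrow&\bot\\
(\text{Core}^+) & \mathit{Inv}_S(\vec x)&\Rightarrow&\bigvee_{|C|\le m}\ \bigwedge_{U\supseteq C}\mathit{Inv}[U]\\
(\text{Core}^-) & \neg\mathit{Inv}_S(\vec x)&\Rightarrow&\bigvee_{|C|\le k}\ \bigwedge_{U\supseteq C}\neg\mathit{Inv}[U]
\end{array}
$$

Here $C$ ranges over subsets of $S$, and $U$ over substructures of $S$ in $\mathcal T_R$. A *solution* assigns data formulas to the unknowns so that every constraint is valid in $\mathbb D$. No constraint quantifies over nodes or axiomatizes the topology. The first four are Horn clauses, while the last two in general are not.

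**Theorem 6.1.** *Assume (F) and (G). If $\mathcal C(m,k)$ has a solution, then $\mathcal P$ is safe. If $\mathcal P^\downarrow$ has an invariant in $\Delta_2(m,k)$, then $\mathcal C(m,k)$ has a solution.*

Suppose the theory of $\mathbb D$ is decidable and $\mathcal P_r$ is computable from $r$. Enumerating $m$, $k$ and candidate solutions then gives a sound procedure that succeeds whenever $\mathcal P^\downarrow$ has a $\Delta_2$ invariant. For $m=0$, the system has rank $k+1$ and recovers the completeness for Ashcroft invariants in [1].

We can describe the power of the method exactly. For an assertion $\Psi$ over $\mathcal T^\downarrow$, let $c_\Psi(r)$ be the least $c$ such that every state on a member of $\mathcal T_r$ has a core over $\mathcal T^\downarrow$ of size at most $c$.

**Theorem 6.2.** *Under (F) and (G), the following are equivalent.*

1. *Some system $\mathcal C(m,k)$ has a solution.*
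2. *$\mathcal P^\downarrow$ has an invariant $\Psi$ with $c_\Psi(r)=O(\log r)$.*
3. *$\mathcal P^\downarrow$ has an invariant $\Psi$ with $c_\Psi(r)=o\big(\sqrt{r/\log r}\big)$.*

This applies to invariants with any number of alternations, and to invariants that are not first-order. Only the size of their cores matters.

## 7 Theoretical Case Study: Beyond Ashcroft Invariants

We now define the program of Section 1 over the stars. Data values are tuples of integers, with linear arithmetic on their components. The hub has fields $\mathit{ph},t,s,c$, where $s$ is the secret. A process has fields $\mathit{time},\mathit{key},\mathit{value}$. All fields start at $0$. The formula $\mathit{on}(x)$ says that $x$ is a process with $\mathit{time}(x)>0$. A process $x$ has four atomic actions.

- **Open.** If $\mathit{ph}=0$, choose new values with $t>0$ and $0\le s\le c$. Set $\mathit{time}(x):=t$ and $\mathit{key}(x):=s$, choose $\mathit{value}(x)\ne s$, and set $\mathit{ph}:=1$.
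- **Join.** If $\mathit{ph}=1$ and $\neg\mathit{on}(x)$, increase $t$ by any positive amount. Set $\mathit{time}(x):=t$, choose any key, and choose $\mathit{value}(x)\ne s$.
- **Close.** If $\mathit{ph}=1$, set $(\mathit{ph},t,s):=(2,0,0)$.
- **Scan.** If $\mathit{ph}=2$, $\mathit{on}(x)$ and $\mathit{value}(x)=c$, decrement $c$.

The error condition is $c<0$.

**Theorem 7.1.** *This program has an invariant with $(1,2)$-cores, so $\mathcal C(1,2)$ has a solution. No Boolean combination of Ashcroft assertions, of any widths and with any data predicates, is an invariant for it.*

Since the stars are closed under substructures, the methods of [1] and [2] cannot prove this program, as written, at any width.

## 8 The Limits of Local Reasoning

Every level of the alternation hierarchy above $\Delta_2$ contains $\forall^*\exists^*$ or $\exists^*\forall^*$. The next theorem excludes both. In this section, programs are over the stars and are specified in linear integer arithmetic.

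**Theorem 8.1.** *Every recursively enumerable set of safe programs omits a program that has a $\forall\exists$ invariant, and omits a program that has an $\exists\forall\forall$ invariant.*

In particular, neither class has a computable cut-off, even one that depends on the program and the assertion. With such a cut-off, one could enumerate all programs having an invariant in the class.

**Proposition 8.2.** *For any fixed $m,k$, it is undecidable whether a first-order assertion has $(m,k)$-cores over the stars.*

## 9 Related Work

**Cut-Offs for Universal Invariants.** Small-model arguments for universal invariants underlie invisible invariants [4]. View abstraction [5] reasons about finite-state processes through subconfigurations of bounded size. Hoenicke, Majumdar and Podelski [2] give constraints complete for Ashcroft invariants on stars. The closest work is [1], which treats general topologies. Our model, the notions of basis and closure, and the use of unknown predicates indexed by isomorphism types come from there.

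**Invariants With Alternation.** Itzhaky et al. [6] use alternation-free invariants to obtain verification conditions with small models. Theorem 4.1 counts witnesses in the same way. Feldman et al. [7] prove that checking $\forall^*\exists^*$ invariants of effectively propositional systems is undecidable. Theorem 8.1 concerns the existence of invariants for local transitions with arithmetic, and also covers $\exists^*\forall^*$.

Koenig et al. [8] infer alternating invariants using separators. Lotan, Frenkel and Shoham [9] validate cut-offs from user-supplied simulations. Frenkel et al. [10] reduce quantifier complexity through backward reasoning and prophecy. We know of no earlier finite system of local constraints that is complete for $\Delta_2$ invariants.

**Cores and Sampling.** Cores and their connection with $\Delta_2$ are due to [3], where the core property is assumed throughout a class of structures. Theorem 5.1 assumes it only on a finite part of the class. The union bound in Lemma 5.2 is the sample compression argument of Littlestone and Warmuth [11]. Moran and Yehudayoff [12] use the minimax theorem to construct compression schemes. Sampling a mixed strategy down to logarithmic support is due to Althöfer [13] and to Lipton and Young [14]. Our contribution is to use the game value as an inductive invariant, with local cores providing the compression.

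## 10 Conclusion and Future Work

Complete local reasoning extends from universal invariants to $\Delta_2$, and to no higher level of the alternation hierarchy. The extension proves strictly more programs, and its constraints still mention only data.

Several questions remain. The rank in Theorem 4.1 is optimal, but we do not know the optimal rank in Theorem 5.1. Relatedly, we do not know whether the third condition of Theorem 6.2 can be weakened to $o(r)$. It cannot be weakened to $O(r)$, by Theorem 8.1, because a generating set is always a core. We also do not know whether (G) can be dropped when $m>0$. Finally, we have not implemented the method, and the core constraints will need solvers that go beyond Horn clauses.

## Appendix A. Key Proofs

### A.1 Proof of Proposition 3.2

Witnesses for the outer block of an $\exists^m\forall^*$ sentence remain witnesses in every substructure containing them. So they form a core of a satisfying state. Applying this to $\neg\Phi$ gives cores of size at most $k$ for violating states.

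For the converse, we use [1, Lemma 5.2]. Under (F), tuples of a given length have finitely many quantifier-free types, and each type is defined by a quantifier-free formula. The type of a tuple determines the substructure it generates, whose nodes can be named by terms. A case distinction on types therefore gives a matrix $\varphi(\vec x,\vec y)$, with $|\vec x|=m$ and $|\vec y|=k$, saying that $\Phi$ holds on $N(\vec x,\vec y)$.

If $\Phi$ holds, any $\vec x$ containing a core satisfies $\varphi$ for all $\vec y$. If $\Phi$ fails, any $\vec y$ containing a core falsifies $\varphi$ for all $\vec x$. Hence $\Phi$ is equivalent to both $\exists\vec x\,\forall\vec y\,\varphi$ and $\forall\vec y\,\exists\vec x\,\varphi$. ∎

### A.2 Proofs of Theorem 4.1 and Proposition 4.2

*Theorem 4.1.* One direction holds because $\mathcal B\subseteq\mathcal T$. For the other, suppose $\Phi$ is an invariant over $\mathcal B$, and let $T\in\mathcal T$. Any set of at most $m+k+1$ nodes of $T$ lies in a substructure $S\in\mathcal B$.

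**Initialization.** Suppose an initial state $\mu$ violates $\Phi$. Choose $S$ containing a core of $\mu$. Then $\mu|_S$ violates $\Phi$ and is initial by (R), a contradiction.

**Continuation.** Suppose $\mu\xrightarrow{v}\mu'$, where $\mu$ satisfies $\Phi$ and $\mu'$ does not. Choose $S$ containing $v$, a core of $\mu$ of size at most $m$, and a core of $\mu'$ of size at most $k$. By (R), the restricted transition destroys $\Phi$ on $S$, a contradiction.

**Safety.** Suppose $\mu$ satisfies $\Phi$ and has an error at $v$. Choose $S$ containing $v$ and a core of $\mu$. Then $\mu|_S$ satisfies $\Phi$ and has an error, a contradiction. ∎

*Proposition 4.2.* The stars $T_0,\dots,T_{m+k}$ form a basis of rank $m+k$ for all stars. Let the hub hold a bit, and let each process be red, blue or white. The only action lets a white process change the bit from $0$ to $1$. There are no initial states and no errors.

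Let $\Phi$ say that either the bit is $0$ and at least $m$ processes are red, or the bit is $1$ and fewer than $k$ are blue. It has $(m,k)$-cores. A transition destroys it exactly when there are at least $m$ red and $k$ blue processes besides the white one that moves. This is possible in $T_{m+k+1}$ and in no smaller star. ∎

### A.3 Proof of Lemma 5.2

**Case $m=0$.** The game has one row, so its value is its least entry. Hence $f_\mu(\vec b)=1$ for every column $\vec b$, and $f_{\mu'}(\vec b_0)=0$ for some column $\vec b_0$. Put $\vec z=(\vec b_0,v)$.

If $f_\mu(\vec z)=0$, choose a $k$-tuple $\vec b$ in $N(\vec z)$ containing a core of $\mu|_{N(\vec z)}$. Then $f_\mu(\vec b)=0$, a contradiction. If $f_{\mu'}(\vec z)=1$, the empty set is a core of $\mu'|_{N(\vec z)}$. Then $f_{\mu'}(\vec b_0)=1$, again a contradiction. This case does not use (G).

**Case $m\ge1$.** By the minimax theorem, there are distributions $p$ on rows and $q$ on columns such that

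$$\Pr_{\vec a\sim p}[f_\mu(\vec a,\vec b)=0]\le\tfrac23\quad\text{for every }\vec b,\qquad
\Pr_{\vec b\sim q}[f_{\mu'}(\vec a,\vec b)=1]\le\tfrac23\quad\text{for every }\vec a.\tag{1}$$

Draw $\vec a_1,\dots,\vec a_{k\ell}$ from $p$ and $\vec b_1,\dots,\vec b_{m\ell}$ from $q$, all independently. Let $\vec z$ be the concatenation of these tuples and $v$. Its length is $2mk\ell+1=R$. For a tuple $J$ of positions, let $\vec z_J$ list the entries at those positions.

Suppose $f_\mu(\vec z)=0$. Then $\mu|_{N(\vec z)}$ has a core of size at most $k$ among the entries of $\vec z$. So there is $J\in\{1,\dots,R\}^k$ such that $\vec z_J$ contains a core. Each $N(\vec a_i,\vec z_J)$ is a substructure of $N(\vec z)$ that contains this core, and it belongs to $\mathcal T_R$ because $m+k\le R$. Therefore

$$f_\mu(\vec a_i,\vec z_J)=0\qquad\text{for all }i\le k\ell.\tag{2}$$

Now fix any $J\in\{1,\dots,R\}^k$, independently of the sample. At least $k(\ell-1)$ of the blocks $\vec a_i$ occupy no position in $J$. Condition on all the other blocks. Then $\vec z_J$ is a fixed column, and the unconditioned blocks are still independent samples from $p$. By (1), event (2) has probability at most $(2/3)^{k(\ell-1)}$. A union bound over $J$ gives

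$$\Pr[f_\mu(\vec z)=0]\le\big(R\,(2/3)^{\ell-1}\big)^k<\tfrac12,$$

since $(3/2)^{\ell-1}>2R$ by the choice of $\ell$.

Similarly, if $f_{\mu'}(\vec z)=1$, there is $I\in\{1,\dots,R\}^m$ such that $f_{\mu'}(\vec z_I,\vec b_j)=1$ for all $j\le m\ell$. For fixed $I$, at least $m(\ell-1)$ of the blocks $\vec b_j$ occupy no position in $I$. The second inequality in (1) then gives

$$\Pr[f_{\mu'}(\vec z)=1]\le\big(R\,(2/3)^{\ell-1}\big)^m<\tfrac12.$$

Some outcome avoids both events. ∎

### A.4 Proof of Theorem 5.1

We keep the renaming of Section 5.1. Fix $T\in\mathcal T^\downarrow$.

**Definability.** Each entry of the payoff matrix is given by a data formula in $(x_u)_{u\in T}$. There are finitely many zero-one matrices of this size, and the matrix determines the value. So $\Phi^*$ on $T$ is a Boolean combination of these formulas. An isomorphism only permutes rows and columns. Hence $\Phi^*$ is an assertion.

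**Extension.** Let $T\in\mathcal T_R$. If $\mu$ satisfies $\Phi$, a row containing a core consists of ones, so $\operatorname{val}(\mu)=1$. If $\mu$ violates $\Phi$, a column containing a core consists of zeros, so $\operatorname{val}(\mu)=0$. Thus $\Phi^*$ agrees with $\Phi$ on $\mathcal T_R$.

**Initialization.** If $\mu$ is initial, so is its restriction to each $N(\vec a,\vec b)$, by (R). All entries are then $1$, and $\operatorname{val}(\mu)=1$.

**Continuation.** Suppose $\mu\xrightarrow{v}\mu'$ with $\operatorname{val}(\mu)>1/2$ and $\operatorname{val}(\mu')\le1/2$. Lemma 5.2 gives a tuple $\vec z\in T^R$ containing $v$, with $f_\mu(\vec z)=1$ and $f_{\mu'}(\vec z)=0$. By (R), the transition restricts to $N(\vec z)$, where it destroys $\Phi$. This contradicts the assumption that $\Phi$ is an invariant for $\mathcal P_R$.

**Safety.** Suppose $\mu$ has an error at $v$. By (R), so does its restriction to each $N(\vec a,v)$. The column $(v,\dots,v)$ then consists of zeros, and $\operatorname{val}(\mu)=0$.

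**Cores.** Lemma 5.2 with $\mu'=\mu$ shows that $\operatorname{val}(\mu)\notin[1/3,2/3]$. We use Hoeffding's inequality [15]: the average of $h$ independent variables in $[0,1]$ is at least $\varepsilon$ below its mean with probability at most $e^{-2h\varepsilon^2}$, and likewise above. Let $n=|T|$.

Suppose $\operatorname{val}(\mu)>2/3$. Draw $h=\lfloor18k\ln n\rfloor+1$ rows independently from an optimal strategy. Against a fixed column, their average payoff is at most $1/2$ with probability at most $e^{-h/18}<n^{-k}$. There are $n^k$ columns, so some choice of rows has average payoff above $1/2$ against all of them.

Let $C$ be the set of nodes in these rows. For any substructure $S\supseteq C$, the game of $\mu|_S$ is a submatrix of the game of $\mu$ that retains the chosen rows. Playing them uniformly shows $\operatorname{val}(\mu|_S)>1/2$. Hence $C$ is a core, and $|C|\le18mk\ln n+m$.

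If $\operatorname{val}(\mu)<1/3$, draw $\lfloor18m\ln n\rfloor+1$ columns instead. Some choice has average payoff below $1/2$ against each of the $n^m$ rows. Its nodes form a core of size at most $18mk\ln n+k$. Undoing the renaming gives the stated bound. ∎

### A.5 Proofs of Theorems 6.1 and 6.2

By (Sym), a solution defines an assertion over $\mathcal T_R$ that does not depend on the chosen isomorphisms. The next three constraints say that this assertion is an invariant for $\mathcal P_R$. The last two say that it has $(m,k)$-cores over $\mathcal T_R$. Conversely, every assertion with these properties gives a solution.

*Theorem 6.1.* Soundness is now Theorem 5.1. For completeness, an invariant of $\mathcal P^\downarrow$ in $\Delta_2(m,k)$ has $(m,k)$-cores by Proposition 3.2. Its restriction to $\mathcal T_R$ is a solution. ∎

*Theorem 6.2.* Assume (1). Let $\gamma$ bound the sizes of the members of $\mathcal T_d$. By (G), each member of $\mathcal T_r$ has at most $\gamma r^d$ nodes. Theorem 5.1 therefore gives an invariant $\Phi^*$ with $c_{\Phi^*}(r)=O(\log r)$, which is (2).

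Clearly (2) implies (3).

Assume (3). The function $c_\Psi$ is nondecreasing, and $R(dk,dk)=O(k^2\log k)$ as $k\to\infty$. Hence $c_\Psi(R(dk,dk))=o(k)$. For large $k$, the restriction of $\Psi$ to $\mathcal T_{R(dk,dk)}$ has $(k,k)$-cores, so it solves $\mathcal C(k,k)$. ∎

### A.6 Proof of Theorem 7.1

**The invariant.** Let $\varphi(x,y)$ be the conjunction of

$$
\begin{gathered}
\mathit{on}(x)\ \wedge\ 0\le\mathit{key}(x)\le c,\\
\mathit{ph}=1\ \to\ \big(s=\mathit{key}(x)\wedge\mathit{time}(x)\le t\big),\\
\mathit{on}(y)\ \to\ \big(\mathit{value}(y)\ne\mathit{key}(x)\ \wedge\ (y=x\vee\mathit{time}(x)<\mathit{time}(y))\big).
\end{gathered}
$$

Put

$$\Phi=\big(\mathit{ph}=0\wedge c\ge0\wedge\forall y\,\neg\mathit{on}(y)\big)\ \vee\ \big(\mathit{ph}\ne0\wedge\exists x\,\forall y\,\varphi(x,y)\big).$$

This holds initially and implies $c\ge0$. After Open, the moving process is a witness for $x$. Join preserves the witness, because the new process is later and its value differs from $s$. Close also preserves it. If $y$ performs Scan, then $c=\mathit{value}(y)\ne\mathit{key}(x)$. So $\mathit{key}(x)\le c-1$, and the witness survives.

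**Its cores.** Every substructure contains the hub. If $\mathit{ph}=0$, a satisfying state has an empty core, and a violating state has a core of size at most one.

Let $\mathit{ph}\ne0$. In a satisfying state, the witness is a core. In a violating state with no process on, the empty set is a core. In any other violating state, choose a process $x$ of least time among those that are on, and choose $y$ with $\neg\varphi(x,y)$. In a substructure containing both, $y$ refutes $x$ as a witness, and $x$ refutes every other candidate. So $\{x,y\}$ is a core.

**The lower bound.** Suppose $\Psi$ is an invariant and a Boolean combination of $r$ Ashcroft assertions of width at most $w$. Their negations $\theta_1,\dots,\theta_r$ are existential. Put $K=rw$, and give the hub the state $(\mathit{ph},t,s,c)=(2,0,0,K)$. Consider the following processes.

- For $0\le e\le K$, a *holder* $h_e$ with value $e$ and key $0$.
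- For $1\le j\le r+1$ and $0\le e\le K$, a process $o_{j,e}$ of *round* $j$, with value $-1$ and key $e$.

Assign distinct positive times so that the holders are latest and each round $j+1$ is entirely earlier than round $j$. For $0\le j\le r+1$, let $D_j$ be the state on the hub, the holders, and rounds $1,\dots,j$.

The set of sentences $\theta_i$ true in $D_j$ can only grow with $j$. Hence it is the same in $D_j$ and $D_{j+1}$ for some $j\le r$. Choose witnesses in $D_j$ for these sentences, using at most $K$ nodes. Some holder $h_e$ is not used. Obtain $E$ from $D_j$ by deleting $h_e$ and adding $o_{j+1,e}$.

The state $E$ contains the chosen witnesses and is a restriction of $D_{j+1}$. It therefore satisfies the same $\theta_i$ as $D_j$, so $\Psi$ has the same truth value on $E$ and $D_j$.

Moreover, $E$ is reachable. The process $o_{j+1,e}$ opens with $s=e$ and $c=K$. The others join in order of time, which is allowed because none has value $e$. A Close action then produces $E$. Thus $E$ satisfies $\Psi$, and so does $D_j$.

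From $D_j$, however, the holders $h_K,\dots,h_0$ can scan in turn and reach $c=-1$. This contradicts the assumption that $\Psi$ is an invariant. ∎

### A.7 Proofs of Theorem 8.1 and Proposition 8.2

The deterministic two-counter machines that do not halt from zero counters do not form a recursively enumerable set [16]. Given such a machine $M$, halting or not, represent a configuration by a tuple in $\mathbb Z^4$: a clock, a control location and two counters. Extend its step relation to a total function $\mathit{next}$, definable in linear arithmetic, that always increments the clock. Let $H$ be the set of tuples with the halting location. Let $\sigma_0$ be the initial configuration, with clock $0$, and put $\sigma_{i+1}=\mathit{next}(\sigma_i)$. Then $M$ halts exactly when some $\sigma_i$ lies in $H$.

We construct two programs from $M$. Each is unsafe if $M$ halts, and has an invariant of the required form otherwise. If an enumerable set of safe programs contained all programs with an invariant of that form, it would enumerate the non-halting machines. This proves Theorem 8.1.

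In both programs, a node $x$ holds a configuration $\mathit{conf}(x)$ with clock $\mathit{clk}(x)$. The error condition is $\mathit{conf}(g)\in H$.

**The prefix $\forall\exists$.** Every node starts with $\sigma_0$. A process $x$ holding $\sigma_0$ may perform

$$(\mathit{conf}(x),\mathit{conf}(g)):=\big(\mathit{conf}(g),\mathit{next}(\mathit{conf}(g))\big).$$

If $M$ halts, a large enough star reaches an error. Consider

$$\psi=\forall x\,\exists y\ \big(\mathit{conf}(x)\in\{\sigma_0,\sigma_1\}\ \vee\ \mathit{conf}(x)=\mathit{next}(\mathit{conf}(y))\big).$$

This holds initially. A transition removes no configuration from the star except possibly $\sigma_0$, which is needed as a predecessor only for the exempt configuration $\sigma_1$. The only configuration it adds is the successor of the hub's old configuration, which the moving process now holds. So $\psi$ is inductive.

In a state satisfying $\psi$, follow predecessors from any node. Clocks strictly decrease and the star is finite, so the path reaches $\sigma_0$ or $\sigma_1$. Hence every node holds some $\sigma_i$, and then $\sigma_1,\dots,\sigma_i$ are all present. If $M$ does not halt, $\psi$ therefore excludes errors.

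**The prefix $\exists\forall\forall$.** The hub has two more fields, $\mathit{ph}$ and $t$, both initially $0$, and it starts with $\sigma_0$. Each process has a flag, initially off. A node is *live* if it is the hub or its flag is on. There are three actions.

- If $\mathit{ph}=0$, a process that is off may increment $t$, turn on, and take any configuration with clock $t$.
- If $\mathit{ph}=0$, the hub may set $\mathit{ph}:=1$.
- If $\mathit{ph}=1$, a live process holding $\mathit{next}(\mathit{conf}(g))$ may copy its configuration to the hub.

If $M$ halts, the processes can guess its run and lead the hub to an error. Suppose it does not halt. We take the disjunction of two assertions.

The first says that $\mathit{ph}=0$, that $\mathit{conf}(g)=\sigma_0$, and that the live nodes have pairwise distinct clocks in $[0,t]$. It has prefix $\forall\forall$.

The second says that $\mathit{ph}=1$ and that there is a live $x$ with $\mathit{clk}(g)\le\mathit{clk}(x)$ such that every live $y$ satisfies:

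- (a) $\mathit{conf}(y)\ne\mathit{next}(\mathit{conf}(x))$;
- (b) if $\mathit{clk}(y)\le\mathit{clk}(x)$, then $\mathit{conf}(y)\notin H$;
- (c) if $\mathit{clk}(y)=\mathit{clk}(x)$, then $\mathit{conf}(y)=\mathit{conf}(x)$.

The two disjuncts are selected by a field of the hub, so their disjunction can be written with prefix $\exists\forall\forall$. It holds initially, and the first action preserves it. It excludes errors, by $\sigma_0\notin H$ in phase $0$ and by (b) with $y=g$ in phase $1$.

For the second action, let $i$ be largest such that live nodes hold all of $\sigma_0,\dots,\sigma_i$. Let $x$ hold $\sigma_i$. Maximality gives (a). Since clocks are distinct and nonnegative, every live $y$ with $\mathit{clk}(y)\le i$ holds $\sigma_{\mathit{clk}(y)}$. This gives (b) and (c).

For the third action, let $y$ move. If $\mathit{clk}(g)=\mathit{clk}(x)$, then (c) gives $\mathit{conf}(g)=\mathit{conf}(x)$, and $y$ contradicts (a). Hence $\mathit{clk}(g)<\mathit{clk}(x)$. In particular, $x\ne g$, so $x$ is unchanged, and the hub's new clock is at most $\mathit{clk}(x)$. The hub's new configuration is that of $y$, which satisfies (a)–(c). So $x$ remains a witness. ∎

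*Proposition 8.2.* Halting remains undecidable for machines that do not halt within $k+1$ steps. For such a machine, consider

$$\chi=\neg\big(\psi\wedge\exists x\ \mathit{conf}(x)\in H\big).$$

If $M$ does not halt, $\chi$ is true in every state and has empty cores. If $M$ halts, a star holding its run violates $\chi$. By the analysis of $\psi$ above, every violating state has more than $k+1$ nodes. A set of at most $k$ nodes generates a star with at most $k+1$ nodes, so it is not a core of a violating state. Thus $\chi$ has $(m,k)$-cores exactly when $M$ does not halt. ∎
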